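\documentclass[10pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}\newcommand{\FF}{\mathbf F}
\newcommand{\Oo}{\mathcal O}\newcommand{\Aa}{\mathcal A}\newcommand{\Dd}{\mathcal D}
\newcommand{\Bb}{\mathfrak B}\newcommand{\Ll}{\mathfrak L}\newcommand{\zz}{\mathfrak z}
\newcommand{\W}{\mathsf W}\newcommand{\HH}{\mathsf H}\newcommand{\cf}{\textit{cf.}\ }
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Col}{Col}
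\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\spe}{sp}

\title{\textbf{Galois cohomology along Breuil--Kisin extensions\\ and ranks of supersingular elliptic curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\chapter*{Abstract}

Let $p$ be an odd prime and $E/\QQ$ an elliptic curve with good reduction at $p$ and $a_p=0$. We develop a plus/minus Iwasawa theory for $E$ over the Galois closure of a Breuil--Kisin extension, whose Galois group is not commutative. We first construct an imperfect period ring on which $\tau$ and $\gamma$ act. The dual of its new part is free over an overconvergent enlargement of the Iwasawa algebra. This yields two Coleman maps and an exact control theorem. As an application, let $m$ be an integer exactly divisible by $p$, and let $c_n$ be the increase of the $p^\infty$-Selmer corank of $E$ from $\QQ(m^{1/p^{n-1}})$ to $\QQ(m^{1/p^n})$. We prove that $\delta p^{n-1}\le c_n\le\delta p^{n-1}+C$ for every $n\ge1$, with an integer $\delta\ge0$ depending only on the parity of $n$. In particular, if the Selmer group over $\QQ(m^{1/p^2})$ is finite, then the rank of $E(\QQ(m^{1/p^n}))$ is $O(n)$. We also treat Kummer towers of units, and base fields unramified at $p$.

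\chapter*{Introduction}

Let $p$ be an odd prime and $K$ a finite unramified extension of $\QQ_p$. Over the cyclotomic tower of $K$, Galois cohomology is described by $(\varphi,\Gamma)$-modules (\cf \cite{Her98}). Much of the arithmetic strength of this description comes from the operator $\psi$. Its kernel on $\ZZ_p[\![x]\!]$ is free over the Iwasawa algebra, and this produces the Coleman maps through which one studies rational points. The following is the basic example beyond the ordinary case.

\begin{thm}[Kobayashi, \cite{Kob03}]
Let $E/\QQ$ be an elliptic curve with good reduction at $p$ and $a_p=0$. There are two linear maps from the cyclotomic Iwasawa cohomology of $T_pE$ over $\QQ_p$ to the Iwasawa algebra. They interpolate the dual exponential at the characters of conductor $p^n$, one for $n$ even and the other for $n$ odd.
\end{thm}

With the theorems of Kato and Rohrlich, they bound the rank of $E(\QQ(\mu_{p^n}))$. Recall that for $p\ge5$, the condition $a_p=0$ just means that the reduction is supersingular.

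The other standard tower is a Breuil--Kisin extension $\bigcup_nK(\pi^{1/p^n})$, where $\pi$ is a uniformizer. Its semilinear algebra is Caruso's theory of $(\varphi,\tau)$-modules \cite{Car13}. Zhao \cite{Zha22} computed Galois cohomology from these modules, sought an imperfect coefficient ring carrying both $\tau$ and $\psi$, and applied his complexes to $p$-divisible groups. This work was continued in \cite{GZ24} and \cite{DZ26}. Our purpose is to reach, in this setting, the stage of Coleman maps and of their Diophantine consequences.

The global counterpart of a Breuil--Kisin extension is a Kummer tower $F_n=F(m^{1/p^n})$ of number fields. Put
\[c_n=\operatorname{corank}\Sel_{p^\infty}(E/F_n)-\operatorname{corank}\Sel_{p^\infty}(E/F_{n-1}).\]
Descent gives $c_n=O(p^n)$. Root numbers can force $c_n\ge1$ for all $n$ (\cf \cite[Proposition 4.13]{DD10}), so the best general statement one can expect is that $c_n$ is bounded. This is known at ordinary primes.

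\begin{thm}[Hachimori--Venjakob, {\cite[\S2]{HV03}}]
If $E/\QQ$ has good ordinary reduction at $p$, its Selmer group over $\QQ(\mu_{p^\infty},m^{1/p^\infty})$ is cotorsion. Consequently $c_n$ is bounded for $F=\QQ$.
\end{thm}

At a supersingular prime this Selmer group is not cotorsion. Kobayashi's method has been extended to towers that are abelian at $p$ (\cf \cite{LS20}). Lei and Zerbes \cite{LZ12} defined signed Selmer groups over general $p$-adic Lie extensions containing the cyclotomic one. To our knowledge, no bound for ranks has been obtained from them in a Kummer tower.

Our main result is the following. We state it here for $F=\QQ$ and a Breuil--Kisin tower. The text allows any $F$ unramified at $p$, and units $m$ as well.

\begin{thm}[\cf theorem \ref{main} and corollary \ref{crit}]
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$, and let $v_p(m)$ be prime to $p$. There are integers $\delta^+,\delta^-\ge0$ and a constant $C$ such that
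\[\delta^\pm p^{n-1}\le c_n\le\delta^\pm p^{n-1}+C\qquad\text{for every }n\ge1\text{ with }(-1)^n=\pm1 .\]
Hence $(c_n)$ is bounded if and only if $c_n<p^{n-1}$ for one even and one odd $n$. In particular
\[\Sel_{p^\infty}\big(E/\QQ(m^{1/p^2})\big)\text{ finite}\quad\Longrightarrow\quad\rank E\big(\QQ(m^{1/p^n})\big)=O(n).\]
\end{thm}

Thus the Selmer corank grows either at most linearly or exponentially, and exponential growth is already visible in the first two layers. There is no hypothesis on $\mu$-invariants, on the image of Galois, or on the bad primes. We expect $\delta^\pm=0$ whenever $F=\QQ$, but we do not prove this in general.

In the first part, we construct a period ring $\Bb$ and a module $\Ll$ that plays the role of the kernel of $\psi$. The ring is modelled on the self-product of the Breuil--Kisin prism (\cf \cite{DL21}), and its basis is analogous to those of \cite{AKN24}. No result of prismatic theory is used. The new point is the action of $\tau$ and $\gamma$ on this basis.

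In the second part, we enlarge the Iwasawa algebra by adjoining $p/(\tau-1)^{p-1}$ and $(\tau-1)^{-1}(\gamma-1)$. The result is a skew power series ring, as in \cite{Ven03}, and the dual of $\Ll$ is free over it. We also compare the rank of a module with the dimensions of its specializations. The upper bound follows an idea of Harris \cite{Har79}, and the lower bound uses solvability, as in \cite{BH97}.

In the third part, we construct the Coleman maps. As in \cite{Kob03}, their integrality comes from Honda's description of the formal group.

In the last part, we prove the control theorem and the result above. We also show, in the spirit of Kurihara \cite{Kur02}, that a condition over $\QQ(\mu_p)$ forces $c_n=0$ for all even $n$ (theorem \ref{even}). We end with the example of $X_0(17)$ over $\QQ(6^{1/3^n})$.

\chapter*{Notations}

\subsection*{Extensions of fields}

Let $p$ be odd and $K/\QQ_p$ finite unramified, with ring of integers $W$ and residue field $k$. Fix $u_0\in\{0,1\}$ and $\pi\in W$ such that $\pi-u_0$ is a uniformizer. Fix $h\in\{0,1\}$ with $h\ge u_0$. The main case is $u_0=h=0$. Choose compatible systems $(\pi_n)$ of $p^n$-th roots of $\pi$ and $(\zeta_{p^n})$ of primitive $p^n$-th roots of unity. They generate a totally ramified extension $L/K$ with group $\ZZ_p(1)\rtimes\ZZ_p^\times$. Put
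\[d_n=(p-1)p^{n-1},\qquad r=[K:\QQ_p]\,(p-1)\,p^h .\]

\subsection*{The elements $\tau$ and $\gamma$}

Define $\tau,\gamma\in\Gal(L/K)$ by
\[\tau(\zeta_{p^n})=\zeta_{p^n},\quad\tau(\pi_{n+h})=\zeta_{p^n}\pi_{n+h},\qquad\gamma(\zeta_{p^n})=\zeta_{p^n}^{1+p},\quad\gamma(\pi_n)=\pi_n .\]
Then $\gamma\tau\gamma^{-1}=\tau^{1+p}$. Let $H$ be the pro-$p$ group generated by $\tau$ and $\gamma$, and $\Lambda=\ZZ_p[\![H]\!]$. For $n\ge1$, the closed subgroup $H_n$ generated by $\tau^{p^n}$ and $\gamma^{p^{n-1}}$ is normal in $H$, with fixed field $L_n=K(\zeta_{p^n},\pi_{n+h})$. Put
\[\Lambda_n=\QQ_p[H/H_n]/(\Phi_{p^n}(\tau)),\qquad U_n=L_n^{\Phi_{p^n}(\tau)=0}=\bigoplus_{0<i<p^{n+h},\ p\nmid i}K(\zeta_{p^n})\,\pi_{n+h}^i .\]
Letting $\tau$ act as multiplication by $\zeta_{p^n}$ identifies $\Lambda_n$ with $\operatorname{End}_{\QQ_p(\zeta_p)}\QQ_p(\zeta_{p^n})$. Dimensions are over $\QQ_p$ unless stated otherwise. We have $\dim\Lambda_n=d_np^{n-1}$ and $\dim U_n=r\dim\Lambda_n$. The \emph{sign} of $n$ is $(-1)^n$.

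\subsection*{The ring $\Oo_x$}

Let $\Oo_x$ be the $x$-adic completion of $\ZZ_p[x,P]$, where $P=p/x^{p-1}$. It is a noetherian domain containing $\ZZ_p[\![x]\!]$, with $\Oo_x/x=\FF_p[P]$ and $\Oo_x/P=\FF_p[\![x]\!]$. Put $\xi_n=\Phi_{p^n}(1+x)\in x^{p-1}\Oo_x$. Evaluation at $\zeta_{p^n}-1$ is a surjection $\theta_n\colon\Oo_x\to\ZZ_p[\zeta_{p^n}]$, and $x^{p-1}\ker\theta_n\subset\xi_n\Oo_x$.

Let $\sigma$ be the automorphism given by $\sigma(x)=(1+x)^{1+p}-1=x\big(1+(1+x)\xi_1\big)$. Then
\begin{equation}\label{sig}
(\sigma-1)(x^j\Oo_x)\subset x^{j+p-1}\Oo_x,\qquad
\frac{\sigma(\xi_n)}{\xi_n}=\frac{1+(1+x)^{p^n}\xi_{n+1}}{1+(1+x)^{p^{n-1}}\xi_n}\in1+x^{p-1}\Oo_x .
\end{equation}

\chapter{The ring $\Bb$}

In this chapter, we construct one module $\Ll$, with an explicit action of $\tau$ and $\gamma$, whose specializations contain all the spaces $U_n$.

\section{Construction of the ring}

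\begin{notation}
Let $R=\W(\Oo_{L^\flat})$, where $L^\flat$ is the tilt of the completion $\widehat L$. It is a local domain with residue field $k$. Let $\theta\colon R\to\Oo_{\widehat L}$ be Fontaine's map, and let $u,\varepsilon\in R$ be the Teichm\"uller lifts of $(\pi_n)$ and $(\zeta_{p^n})$. Put
\[\mu=\varepsilon-1,\qquad\xi=\Phi_p(\varepsilon),\qquad\nu=u-\pi .\]
Both $\nu$ and $\varphi^{-1}(\xi)$ generate $\ker\theta$. So $z=\mu/\nu$ lies in $R$, and in its maximal ideal by comparing valuations modulo $p$. Also $\omega=\xi/\varphi(\nu)$ is a unit, and $\varphi(z)=\mu\omega$. With $s=u\xi^hz$ we have
\begin{equation}\label{act}
\gamma(u)=u,\qquad\gamma(z)=z(1+\varepsilon\xi),\qquad\tau(u)=u+\nu s,\qquad\tau(z)=z/(1+s).
\end{equation}
Since $R$ has no $p$-torsion and $\varphi$ lifts Frobenius, there is a unique ring map $R\to\W(R)$, $b\mapsto\underline b$, with ghost components $(\varphi^i(b))_i$. It is Galois equivariant, and $\underline u=[u]$, $\underline\varepsilon=[\varepsilon]$. Write
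\[\underline z=(w_0,w_1,w_2,\dots),\qquad\text{so that}\quad w_0=z,\quad\varphi^n(z)=\sum_{i\le n}p^iw_i^{p^{n-i}}.\]
\end{notation}

\begin{definition}
Let $A$ be the localization of $W[u,w_0,w_1,\dots]\subset R$ at the maximal ideal induced by that of $R$. Let $P=p/\mu^{p-1}$ and $\Bb_0=A[P,\omega^{\pm1}]\subset R[P]$. We define $\Bb$ as the $z$-adic completion of $\Bb_0$.
\end{definition}

As $\mu=\nu z$, the ring $\Bb$ is an algebra over $\Oo_\mu$. It has no $z$-torsion, because $\Bb_0$ has none.

\begin{lemma}\label{basic}
The maps $\tau$ and $\gamma$ induce endomorphisms of $\Bb$. We have $\mu\Bb=z^p\Bb$ and $\nu\Bb=z^{p-1}\Bb$.
\end{lemma}

\begin{proof}
The ring $\W(A)$ contains $\underline u$, $\underline z$ and the image of $W$. An element of $\W(A)$ whose first coordinate is a unit is invertible, since all its ghost components are units. By \eqref{act}, the vectors $\underline{\gamma z}$ and $\underline{\tau z}$ lie in $\W(A)$. Hence $\gamma(w_i),\tau(w_i)\in A$, and $A$ is stable. Moreover $\tau P=P$ and
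\begin{equation}\label{act2}
\gamma P=P(1+\varepsilon\xi)^{1-p},\qquad\gamma\omega=\omega\,\frac{\varphi(1+\varepsilon\xi)}{1+\varepsilon\xi},\qquad\tau\omega=\frac{\omega}{1+\varphi(s)} .
\end{equation}
The factors multiplying $P$ and $\omega$ are units of $A$. So $\Bb_0$ and $z\Bb_0$ are stable. Finally
\begin{equation}\label{zp}
z^p=\varphi(z)-pw_1=\mu(\omega-P\mu^{p-2}w_1),
\end{equation}
and the last factor is a unit of $\Bb$.
\end{proof}

\section{Computation of the Witt coordinates}

Put $C=\Bb/\mu z\Bb=\Bb/z^{p+1}\Bb$. It is an $\FF_p$-algebra, since $p\in\mu^2\Bb$. Its ideals $\mu C\subset\nu C$ have square zero. Let $c=p/(u_0-\pi)\in W^\times$.

\begin{remark}\label{witt}
Let $\mathfrak b\subset C$ be an ideal of square zero, $x\in\W(C)$ and $b=(b_i)\in\W(\mathfrak b)$. The following rules are checked on ghost components in the universal case.
\begin{itemize}
\item Addition in $\W(\mathfrak b)$ is coordinatewise, and $xb=(x_0^{p^i}b_i)_i$.
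\item We have $[1+b_0]-1=(b_0,b_0,\dots)$.
\item We have $x+b=(x_i+\Delta_i)_i$, where the $\Delta_i\in\mathfrak b$ satisfy $\sum_{l\le i}x_l^{p^{i-l}-1}\Delta_l=b_i$.
\end{itemize}
\end{remark}

\begin{lemma}\label{coord}
In $C$ we have $w_i^p=c^{p^{i+1}}\mu$ and $\tau(w_i)=w_i$. The elements $\Delta_i=\gamma(w_i)-w_i$ of $C$ satisfy
\[\Delta_0=0,\qquad\Delta_i=c^{p^i}\mu-w_{i-1}^{p-1}\Delta_{i-1}\quad(i\ge1).\]
\end{lemma}

\begin{proof}
We compute in $\W(C)$. As $u=u_0+\nu$ in $C$, the vector $[u]-u_0$ lies in $\W(\nu C)$ and has first coordinate $\nu$. Hence $([u]-u_0)\underline z=(\mu,0,0,\dots)$. Also $\underline\mu=(\mu,\mu,\dots)$. The equation $(u-u_0)z+pz/c=\mu$ therefore gives
\[p\underline z=\underline c\cdot(0,\mu,\mu,\dots)=(0,c^p\mu,c^{p^2}\mu,\dots).\]
In characteristic $p$ we also have $p\underline z=(0,w_0^p,w_1^p,\dots)$. This proves the first formula.

Next $\underline\mu^2=p\underline\mu=0$, so that $\underline\xi=p$ and $\underline{\varepsilon\xi}=p$. By \eqref{act}, $\underline{\gamma z}=\underline z+p\underline z$. Apply the last rule of remark \ref{witt}. The terms with $l\le i-2$ vanish because $w_l^p\in\mu C$, and we get the recursion.

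Finally $\underline s\in\W(\mu C)$: it equals $[u]\underline z$ if $h=0$ (and then $u_0=0$), and $[u]p\underline z$ if $h=1$. Since $\tau(z)$ kills $\mu C$, we get $\underline z=\underline{\tau z}\,(1+\underline s)=\underline{\tau z}$.
\end{proof}

\begin{corollary}\label{ops}
The maps $\tau,\gamma$ are automorphisms of $\Bb$, congruent to the identity modulo $\mu$. The operators
\[\partial=(\tau-1)/\mu,\qquad\nabla=(\gamma-1)/\mu\]
preserve each $z^j\Bb$. On $z^j\Bb/z^{j+1}\Bb\simeq\Bb/z$, the operator $\partial$ is the scalar $-j$ if $h=0$ and is zero if $h=1$. The operator $\nabla$ induces on it a $k[P]$-linear derivation independent of $j$.
\end{corollary}

\begin{proof}
If $h=0$, then $u\equiv\nu\bmod\nu z$ and $s\equiv\mu\bmod\mu z$. If $h=1$, then $s\in\mu^2\Bb$. In both cases $\nu s$ and $\varphi(s)=u^p\varphi(\xi)^h\mu\omega$ lie in $\mu z\Bb$. By \eqref{act}, \eqref{act2} and lemma \ref{coord}, $\tau$ is the identity modulo $\mu z$ and $\gamma$ is the identity modulo $\mu$. Moreover $\tau(z)/z=1/(1+s)$, while $\gamma(z)/z$ and $\gamma(P)/P$ are $\equiv1\bmod\mu^2$. The Leibniz rule gives the action on the graded pieces. Bijectivity follows from completeness.
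\end{proof}

\begin{proposition}\label{basis}
The ring $\Bb/z$ is free over the polynomial ring $k[P]$. It has a basis $(e_a)_{a\ge0}$ with $\nabla e_0=0$ and $\nabla e_a=e_{a-1}$.
\end{proposition}

\begin{proof}
The sequence $(\mu^{p-1},p)$ is regular in $R$, so $R[P]=R[T]/(\mu^{p-1}T-p)$. This gives a map $\Bb/z=\Bb_0/z\to k[T]$ sending $P$ to $T$. Hence $k[P]\to\Bb/z$ is injective.

For $a=\sum a_ip^i$ with $0\le a_i<p$, put $w^{[a]}=\prod_iw_{i+1}^{a_i}$. In $\Bb/z$ we have $u=u_0$ and $w_i^p=0$, and $\omega=c^p$ by \eqref{zp}. An element inverted in forming $A$ becomes a nonzero constant plus a nilpotent. So the $w^{[a]}$ span $\Bb/z$ over $k[P]$.

By lemma \ref{coord} and induction, $\nabla w_{i+1}$ is $\pm c^pw^{[p^i-1]}$ plus a $k$-linear combination of the $w^{[b]}$ with $b<p^i-1$. Now
\[\nabla w^{[a]}=\sum_{a_i\ne0}a_i\,w^{[a-p^i]}\,\nabla w_{i+1}.\]
The product $w^{[a-p^i]}w^{[p^i-1]}$ equals $w^{[a-1]}$ if $i=v_p(a)$, and vanishes otherwise. Thus $\nabla w^{[a]}$ lies in $k^\times w^{[a-1]}+\sum_{b<a-1}kw^{[b]}$. It follows that $\nabla^aw^{[a]}\in k^\times$ and that $\nabla^aw^{[b]}=0$ for $b<a$. So the $w^{[a]}$ are independent over $k[P]$. A triangular change of basis gives the $e_a$.
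\end{proof}

\section{The module $\Ll$}

\begin{definition}
(1) Let $h=0$. By corollary \ref{ops}, $(\partial^p-\partial)^p\Bb\subset\mu\Bb$. So $(1-\partial^{p-1})^{p^N}$ converges uniformly to an $\Oo_\mu$-linear idempotent $e$. We put $\Ll=\ker e$.

(2) Let $h=1$. We put $\Ll=\bigoplus_{i=1}^{p-1}u^{i/p}\Bb$, a formal direct sum, with $\tau(u^{i/p})=\varepsilon^iu^{i/p}$ and $\gamma(u^{i/p})=u^{i/p}$.
\end{definition}

\begin{proposition}\label{L}
The module $\Ll$ is stable under $\tau$ and $\gamma$, which are the identity modulo $\mu$. It is the $\mu$-adic completion of a free $\Oo_\mu$-module with basis $(e_{\alpha,a})$, where $1\le\alpha\le r$ and $a\ge0$. There are $i_\alpha\in\FF_p^\times$ such that, modulo $\mu$ and the $e_{\beta,b}$ with $\beta<\alpha$,
\[\partial e_{\alpha,a}=i_\alpha e_{\alpha,a},\qquad\nabla e_{\alpha,a}=e_{\alpha,a-1}\qquad(e_{\alpha,-1}=0).\]
\end{proposition}

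\begin{proof}
Let $h=0$. The operator $\gamma\partial\gamma^{-1}=((1+\mu\partial)^{1+p}-1)/\gamma(\mu)$ is congruent to $\partial$ modulo $\mu\Oo_\mu[\partial]$. It defines the same idempotent, so $\Ll$ is stable. On $z^j\Bb/z^{j+1}\Bb$, the idempotent $e$ is $1$ if $p\mid j$ and $0$ otherwise. Hence $\Ll/\mu$ has a filtration with quotients $z^j\Bb/z^{j+1}\Bb$ for $1\le j\le p-1$, on which $\partial=-j$.

Let $h=1$. Then $\Ll/\mu$ has a filtration with quotients $u^{i/p}(z^j\Bb/z^{j+1}\Bb)$ for $1\le i\le p-1$ and $0\le j\le p-1$, on which $\partial=i$.

In both cases, apply proposition \ref{basis} to each quotient and choose an $\FF_p$-basis of $k$. As $\Ll$ is $\mu$-adically complete without $\mu$-torsion, any lift of a basis of $\Ll/\mu$ is a topological basis.
\end{proof}

\section{Specialization}

For $n\in\ZZ$, put $\theta_n=\theta\circ\varphi^{-n}\colon R\to\Oo_{\widehat L}$. For $n\ge1$, the element $\theta_n(P)$ is integral and $\theta_n(z)$ is topologically nilpotent. So $\theta_n$ extends to $\Bb$, and agrees on $\Oo_\mu$ with the map already called $\theta_n$. It is defined on $\Ll$ too, with $\theta_n(u^{i/p}b)=\pi_{n+1}^i\theta_n(b)$ if $h=1$. Put $\Ll_n=\Ll\otimes_{\Oo_\mu}\QQ_p(\zeta_{p^n})$, and define $\Bb_n$ likewise. These are Banach spaces, and $(e_{\alpha,a})$ is an orthonormal basis of $\Ll_n$.

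\begin{proposition}\label{iota}
For every $n\ge1$ there is a $\QQ_p(\zeta_{p^n})$-linear map $\iota_n\colon U_n\to\Ll_n$ commuting with $\tau$ and $\gamma$, such that $\theta_n\circ\iota_n$ is the inclusion.
\end{proposition}

\begin{proof}
Consider the quotient $\Bb\otimes_{\Oo_\mu}\ZZ_p[\zeta_{p^n}]$ of $\Bb$. There $z^{p^n}$ and $p$ are unit multiples of $\mu^{p^{n-1}}$ and $\mu^{d_n}$ respectively. As $\varphi^n(z)\in z^{p^n}+pA$ and $d_n>p^{n-1}$, the element $\varphi^n(z)$ is invertible in $\Bb_n$. But $\varphi^n(\nu)\varphi^n(z)=\varepsilon^{p^n}-1$ vanishes in $\Bb_n$. Hence $u^{p^n}=\varphi^n(\pi)$ in $\Bb_n$.

So there is a ring map $K(\zeta_{p^n},\pi_n)\to\Bb_n$, equal to $\varphi^n$ on $K$, with $\zeta_{p^n}\mapsto\varepsilon$ and $\pi_n\mapsto u$. It is an equivariant section of $\theta_n$. If $h=1$, extend it by $\pi_{n+1}^i\mapsto u^{i/p}$. If $h=0$, then $\partial$ acts on the image of $K(\zeta_{p^n})\pi_n^i$ by the scalar $(\zeta_{p^n}^i-1)/(\zeta_{p^n}-1)$. For $p\nmid i$ this is a unit, so $e$ kills that image.
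\end{proof}

\chapter{The algebra $\Aa$}

In this chapter, we enlarge $\Lambda$ to a noetherian domain $\Aa$ which still maps onto every $\Lambda_n$. We then prove that the dual of $\Ll$ is free over it.

\section{Construction of the algebra}

Consider $\Oo_X$, with $\sigma$ and the $\sigma$-derivation $\mathfrak d=X^{-1}(\sigma-1)$. Form the Ore extension in a variable $Q$, with $Qa=\sigma(a)Q+\mathfrak d(a)$. Put
\[w\Big(\sum a_kQ^k\Big)=\min_k\big(2\operatorname{ord}_X(a_k)+k\big).\]
By \eqref{sig} and since $p\ge3$, we have $w(Qa-aQ)>w(a)+1$ for $a\in\Oo_X\setminus\{0\}$. So $w$ is a valuation, and its graded ring is the commutative polynomial ring $\FF_p[P,X,Q]$.

\begin{definition}
Let $\Aa^+=\{\sum_{k\ge0}a_kQ^k;\ a_k\in\Oo_X\}$ be the completion for $w$, and $\Aa=\Aa^+[1/X]$. Replacing $\Oo_X$ by $\ZZ_p[\zeta_{p^n}]$, with $X=\zeta_{p^n}-1$, we define $\Aa_n^+$ and $\Aa_n$ in the same way. The graded ring of $\Aa_n^+$ is $\FF_p[X,Q]$.
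\end{definition}

These rings are noetherian domains, by the form of the graded rings. If $f\ne0$ and $\sigma(f)\in f(1+X^{p-1}\Oo_X)$, then $Qf\in f(Q+X\Aa^+)$, and therefore $f\Aa^+=\Aa^+f$. This applies to $X$, which justifies the localization. It also applies to $\xi_n$, and $\Aa_n=\Aa/\xi_n\Aa$.

The formulas $\tau=1+X$ and $\gamma=1+XQ$ define a ring map $\Lambda\to\Aa^+$. Letting $Q$ act on $\QQ_p(\zeta_{p^n})$ by $\mathfrak d$, which has norm at most $|X|$, we get surjections $\Aa\to\Aa_n\to\Lambda_n$ that extend $\Lambda\to\Lambda_n$.

\section{Ranks of specializations}

The rank of a module over a noetherian domain is its dimension over the skew field of fractions.

\begin{proposition}\label{rank}
Let $M$ be a finitely generated left $\Aa$-module of rank $\delta$. There is a constant $C$ such that for every $n\ge1$,
\[\delta\dim\Lambda_n\le\dim(\Lambda_n\otimes_\Aa M)\le\delta\dim\Lambda_n+Cd_n .\]
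\end{proposition}

\begin{proof}
(1) \emph{The upper bound.} The module $M$ contains a copy of $\Aa^\delta$ with torsion quotient. That quotient is an image of a finite sum of modules $\Aa/\Aa a$ with $a\in\Aa^+\setminus\{0\}$. It suffices to treat one of them. As $P$ is invertible in $\Lambda_n$, we may assume that some coefficient of $a$ is nonzero modulo $P$. The $X$-adic order of $\theta_n(P)$ tends to infinity. So for large $n$, the image of $a$ in $\Aa_n^+$ has a valuation $w_0$ that is bounded independently of $n$.

Fix such an $n$ and write $\Lambda_n/\Lambda_na\simeq\QQ_p(\zeta_{p^n})^\rho$ as a $\Lambda_n$-module. The image $M^+$ of $\Aa_n^+$ is a $\ZZ_p[\zeta_{p^n}]$-lattice in it. There is $b\geq0$ with $Q^kM^+\subset X^{k-b}M^+$ for all $k$. Put $\Fil^j=\{w\ge j\}\subset\Aa_n^+$. For $j=2N+2b$, this ideal maps into $X^NM^+$. Hence, for large $N$,
\[N\rho=\operatorname{length}(M^+/X^NM^+)\le\operatorname{length}\big(\Aa_n^+/(\Aa_n^+a+\Fil^j)\big)=\operatorname{length}(\Fil^{j-w_0}/\Fil^j)\le w_0j .\]
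Letting $N\to\infty$ gives $\rho\le2w_0$. The finitely many remaining $n$ are absorbed in $C$.

(2) \emph{The rank of $M/\xi_nM$ over $\Aa_n$ is at least $\delta$.} Suppose not. Dividing $M$ by fewer than $\delta$ elements, we get a module $M'$ of positive rank such that $M'/\xi_nM'$ is torsion over $\Aa_n$. There is a nonzero map from $M'$ to the skew field of $\Aa$. Multiplying on the right by a common denominator gives a nonzero map $M'\to\Aa$. We have $\bigcap_j\xi_n^j\Aa=0$, by Krull's theorem applied to the coefficients. So after dividing on the right by a power of $\xi_n$, the composite $M'\to\Aa_n$ is nonzero. This is impossible, since $\Aa_n$ is a domain.

(3) \emph{The lower bound.} Put $N=p^{n-1}$. The elements $\zeta_p$ and $t=(\gamma^N-1)/(\zeta_p-1)$ are central in $\Aa_n$. We have $\gamma^N-1\equiv(XQ)^N\bmod p$, and $X^{N+1}$ divides $p$. Hence $t\in\Aa_n^+$, and its image in $\Aa_n^+/X=\FF_p[\![Q]\!]$ lies in $\FF_p^\times Q^N$. It follows that the $X^iQ^k$ with $0\le i,k<N$ form a basis of $\Aa_n^+/(\zeta_p-1)$ over $\FF_p[\![t]\!]$. They are then a basis of $\Aa_n^+$ over the central subring $Z=\ZZ_p[\zeta_p][\![t]\!]$.

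Comparing dimensions gives $\Aa_n/t=\Lambda_n$. The skew field of $\Aa_n$ is $\Aa_n\otimes_Z\operatorname{Frac}Z$. By (2), the finitely generated $Z[1/p]$-module $M/\xi_nM$ has rank at least $\delta N^2$. Its quotient by $t$ is $\Lambda_n\otimes_\Aa M$, which thus has dimension at least $\delta N^2$ over $\QQ_p(\zeta_p)$.
\end{proof}

\section{The modules $\Dd^\pm$}

\begin{notation}
Fix a sign $\pm$, and let $I$ be the set of integers $n\ge1$ of that sign. With $\xi_l=\Phi_{p^l}(1+\mu)$, put
\[t_n=(-1)^{\lfloor n/2\rfloor}p^n\prod_{1\le l<n,\ l\notin I}\theta_n(\xi_l)^{-1}\quad(n\in I),\qquad\kappa=\prod_{l\ge1,\ l\notin I}\frac{\sigma(\xi_l)}{\xi_l}.\]
By \eqref{sig}, the second product converges in $\ZZ_p[\![\mu]\!]$, and $\kappa\in1+\mu^2\Oo_\mu$. Since $\theta_n(\xi_l)=p$ for $l>n$, we have $\theta_n(\kappa)=t_n/\gamma(t_n)$.
\end{notation}

\begin{definition}
Let $\Dd^\pm=\Hom_{\Oo_\mu}(\Ll,\Oo_\mu)$, with
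\[(\tau\lambda)(b)=\lambda(\tau^{-1}b),\qquad(\gamma\lambda)(b)=\kappa\,\sigma\big(\lambda(\gamma^{-1}b)\big).\]
We give it the topology of pointwise $\mu$-adic convergence. It is then the product of the $\Oo_\mu e_{\alpha,a}^*$.
\end{definition}

\begin{theorem}\label{free}
The action of $\tau$ and $\gamma$ extends to a continuous action of $\Aa^+$, and $\Dd^\pm$ is free of rank $r$ over $\Aa^+$.
\end{theorem}

\begin{proof}
Write $\Dd=\Dd^\pm$. We have $X=\tau-1=\mu X_0$, where $X_0$ is the transpose of $-\tau^{-1}\partial$. By proposition \ref{L}, $X_0^{p-1}$ is unipotent modulo $\mu$. So $X_0$ is invertible and has finite order modulo each $\mu^N$. Thus $X^j\Dd=\mu^j\Dd$, and $\Oo_X$ acts on $\Dd$, with $p/X^{p-1}$ acting as $(p/\mu^{p-1})X_0^{1-p}$. The open $\Oo_\mu[X_0]$-submodules form a basis of neighbourhoods of $0$, and they are stable under $\Oo_X$.

By \eqref{sig}, and since $\kappa\equiv1\bmod\mu^2$, we have $(\gamma-1)\lambda\equiv-\mu\,\lambda\circ\nabla\bmod\mu^2$. So $Q=X^{-1}(\gamma-1)$ is a continuous endomorphism of $\Dd$. It preserves each $\mu^j\Dd$, and acts in the same way on all the $\mu^j\Dd/\mu^{j+1}\Dd$. By proposition \ref{L}, $\Dd/\mu$ has a finite filtration by closed submodules with quotients $\prod_a\FF_p[P]e_{\alpha,a}^*$. On these quotients,
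\begin{equation}\label{shift}
Qe_{\alpha,a}^*=i_\alpha^{-1}e_{\alpha,a+1}^*,\qquad p/X^{p-1}=P .
\end{equation}

We claim that $Q^k\to0$ uniformly on $\Dd$. It is enough to see this on each $\Dd/\mu^N$, and it holds on the quotients in \eqref{shift}. It remains to see that the property passes from $M'$ and $M/M'$ to $M$. Given an open subgroup $V\subset M$, choose $k_1$ with $Q^{k_1}M'\subset V$. The inverse image of $V$ under $Q^{k_1}$ is open and contains $M'$, so it contains $Q^kM$ for large $k$. This proves the claim.

Hence $\sum a_kQ^k\lambda$ converges for any $a_k\in\Oo_X$, and $\Dd$ is an $\Aa^+$-module. By \eqref{shift}, $\Dd/X\Dd$ is free over $\Aa^+/X=\FF_p[P][\![Q]\!]$, with basis $(e_{\alpha,0}^*)$. Both $\Dd$ and $\Aa^+$ are $X$-adically complete without $X$-torsion. So $(e_{\alpha,0}^*)$ is a basis of $\Dd$.
\end{proof}

Let $U_n^\vee=\Hom_{\QQ_p}(U_n,\QQ_p)$, a $\Lambda_n$-module. An element $\lambda\in\Dd^\pm[1/\mu]$ induces a linear form $\lambda_n\colon\Ll_n\to\QQ_p(\zeta_{p^n})$. For $n\in I$ we put
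\[\spe_n(\lambda)=\Tr_{\QQ_p(\zeta_{p^n})/\QQ_p}\circ\,(t_n^{-1}\lambda_n\circ\iota_n)\in U_n^\vee .\]

\begin{proposition}\label{sp}
For every $n\in I$, the map $\spe_n$ induces an isomorphism $\Lambda_n\otimes_{\Aa^+}\Dd^\pm\simeq U_n^\vee$.
\end{proposition}

\begin{proof}
The map is continuous on $\Dd^\pm$ and commutes with $\tau$. It commutes with $\gamma$ because $\theta_n(\kappa)=t_n/\gamma(t_n)$. As $X$ is invertible on $U_n^\vee$, it commutes with $Q$ and $p/X^{p-1}$, so it is $\Aa$-linear. The forms $\lambda_n\circ\iota_n$ make up a $\QQ_p(\zeta_{p^n})$-vector space. They separate the points of $U_n$, since $\iota_n$ is injective and the $\lambda_n$ include the coordinates of $\Ll_n$. So the induced map is surjective. Both sides have dimension $r\dim\Lambda_n$.
\end{proof}

\chapter{The Coleman maps}

In this chapter, $E/\QQ_p$ is an elliptic curve with good reduction and $a_p=0$. We show that its dual exponential maps at all the levels of one sign come from a single map with values in $\Dd^\pm$.

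\section{The formal group}

By Honda's theorem (\cf \cite{Hon70}, \cite[\S8]{Kob03}), the formal group $\widehat E$ has a coordinate over $\ZZ_p$ in which its logarithm is
\[\ell(T)=\sum_{i\ge0}(-p)^{-i}T^{p^{2i}} .\]
Its nonzero $p$-torsion points have valuation $1/(p^2-1)$. The finite subextensions of $L/K$ have degree dividing $(p-1)p^j$ for some $j$. Hence $E(L)[p]=0$.

\begin{notation}
Let $\mathcal P$ be the Pontryagin dual of $\HH^1(L,E[p^\infty])$. By Tate duality, it is the Iwasawa cohomology $\varprojlim_n\HH^1(L_n,T_pE)$. The Kummer map attaches to $y\in\mathcal P$ a $\ZZ_p$-linear map $\widehat E(\mathfrak m_L)\to\ZZ_p$. This map has the form $\zz_y\circ\ell$ for a unique $\QQ_p$-linear form $\zz_y$ on $L$, which encodes the dual exponentials of $y$. Since $\ell(\mathfrak m_L)\supset p\Oo_L$, it extends continuously to $\widehat L$, and
\[\zz_y(\ell(x))\in\ZZ_p\qquad(x\in\mathfrak m_{\widehat L}).\]
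Let $\zz_{y,n}\colon\widehat L\to\QQ_p(\zeta_{p^n})$ be the $\QQ_p(\zeta_{p^n})$-linear form whose trace is $\zz_y$.
\end{notation}

\section{Construction of the maps}

\begin{theorem}\label{col}
For each sign there is a $\Lambda$-linear map $\Col^\pm\colon\mathcal P\to\Dd^\pm\simeq(\Aa^+)^r$ such that
\[\spe_n(\Col^\pm y)=\zz_y|_{U_n}\qquad\text{for every }n\ge1\text{ of sign }\pm .\]
\end{theorem}

The proof needs two lemmas. Fix $y$, and keep the notation $I$ and $t_n$.

\begin{lemma}\label{int}
For $b\in R$ and $n\in I$, the sum $S_n(b)=\sum_{j\in I,\ j\le n}(-p)^{(j-n)/2}\,\zz_y(\theta_j(\mu b))$ lies in $\ZZ_p$.
\end{lemma}

\begin{proof}
Write $\mu b=\sum_{k\ge0}p^k[b_k]$ and $x_k=\theta_n([b_k])$. Let $\bar\mu$ be the reduction of $\mu$ modulo $p$. As $\mu$ vanishes in $\W(\Oo_{L^\flat}/\bar\mu)$, the element $b_k^{p^k}$ is divisible by $\bar\mu$. So $v_p(x_k)\ge p^{-n-k}$. Since $\theta_j(\mu)=0$ for $j\le0$, we have
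\[\sum_{j\in I,\ j\le n}(-p)^{(j-n)/2}\theta_j(\mu b)=\sum_{i\ge0}\sum_{k\ge0}(-p)^{-i}p^kx_k^{p^{2i}}=\sum_{k\ge0}p^k\ell(x_k).\]
The exchange of sums is valid because $k-i+p^{2i-k-n}\to\infty$; to see this, separate the cases $2k\ge3i$ and $2k<3i$. Now apply $\zz_y$.
\end{proof}

\begin{lemma}\label{interp}
There is a $\ZZ_p[\![\mu]\!]$-linear map $\lambda\colon R\to\ZZ_p[\![\mu]\!]$ such that
\begin{equation}\label{formula}
\theta_n(\lambda(b))=t_n\,\zz_{y,n}(\theta_n(b))\qquad(b\in R,\ n\in I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_n=\prod_{j\in I,\,j\le n}\xi_j$ and $D=(1+\mu)\,d/d\mu$. By lemma \ref{int}, $f\mapsto S_n(fb)$ is a $\ZZ_p$-valued linear form on $\ZZ_p[\mu]/\Omega_n$. The dual of this ring for the trace form is generated by $1/D\Omega_n$. So there is $g_n\in\ZZ_p[\mu]/\Omega_n$ such that, for $j\in I$ and $j\le n$,
\[\theta_j(g_n)=(-p)^{(j-n)/2}\,\theta_j(\mu D\Omega_n)\,\zz_{y,j}(\theta_j(b)).\]
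We have $\theta_j(D\Omega_n)=p^{(n-j)/2}\theta_j(D\Omega_j)$. Differentiating $\mu\xi_1\cdots\xi_j=(1+\mu)^{p^j}-1$ gives $\theta_j(\mu D\Omega_j)=(-1)^{\lfloor j/2\rfloor}t_j$. Therefore
\[\theta_j\big((-1)^{\lfloor n/2\rfloor}g_n\big)=t_j\,\zz_{y,j}(\theta_j(b)),\]
which does not depend on $n$. These elements define $\lambda(b)\in\varprojlim_n\ZZ_p[\mu]/\Omega_n=\ZZ_p[\![\mu]\!]$. The map $\lambda$ is linear because \eqref{formula} determines it.
\end{proof}

\begin{proof}[Proof of theorem \ref{col}]
Inverting $\mu$, we extend $\lambda$ to a $\ZZ_p[\mu,P]$-linear map $R[P]\to\Oo_\mu$. Restrict it to $\Bb_0$ if $h=0$, and to each $u^{i/p}\Bb_0$ if $h=1$. As $z^p\in\mu\Bb_0$, these restrictions extend to the completions. We obtain $\Col^\pm(y)\in\Dd^\pm$, and \eqref{formula} holds on $\Ll$ by continuity. Since $\theta_n\circ\iota_n$ is the inclusion, this is the required formula.

By proposition \ref{rank}, a nonzero element of $\Aa$ has nonzero image in $\Lambda_n$ for large $n$. So the $\spe_n$ are jointly injective, and $\Col^\pm$ is $\Lambda$-linear because each $y\mapsto\zz_y|_{U_n}$ is.
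\end{proof}

\chapter{Applications to elliptic curves}

In this chapter, $E/\QQ$ is an elliptic curve with good reduction at $p$ and $a_p=0$. We use the Coleman maps to study its Selmer groups in Kummer towers.

\section{The control theorem}

\begin{notation}\label{glob}
Let $F$ be a number field in which $p$ is unramified, and $m\in F^\times$. We assume that each place $v\mid p$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $v(m)$ is prime to $p$;
\item[(ii)] $v(m)=0$ and $v(m^{\mathrm Nv-1}-1)=1$.
\end{enumerate}
Put $h=0$ if (i) holds for all $v\mid p$, and $h=1$ otherwise. Let $F_n=F(m^{1/p^n})$ and $\mathcal F=F(\mu_{p^\infty},m^{1/p^\infty})$. We write $\Sel$ for $\Sel_{p^\infty}$, and define $c_n$ as in the introduction.
\end{notation}

Define $\tau,\gamma,H,H_n$ in $\Gal(\mathcal F/F)$ as before, and let $M_n=F_{n+h}(\mu_{p^n})$ be the fixed field of $H_n$. In $K=F_v$, the element $m$ is a root of unity times $\pi^a$, with $p\nmid a$ and $\pi$ as in the Notations. So $v$ has decomposition group $\Gal(\mathcal F/F)$. After a suitable choice of $(\pi_n)$ and $(\zeta_{p^n})$ at $v$, the previous chapters apply with the global $\tau$ and $\gamma$. The algebra $\Aa$ depends only on these two elements. We mark the local objects with an index $v$.

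Let $S$ be a finite set of places containing the infinite places, the bad places and those dividing $pm$. Let $\mathcal X$ be the Pontryagin dual of $\HH^1(F_S/\mathcal F,E[p^\infty])$. Since $E(L_v)[p]=0$, the restriction maps
\begin{equation}\label{res}
\HH^1(F_S/M_n,E[p^\infty])\to\HH^1(F_S/\mathcal F,E[p^\infty])^{H_n},\qquad\HH^1(L_{n,v},E[p^\infty])\to\HH^1(L_v,E[p^\infty])^{H_n}
\end{equation}
are bijective, and likewise for $H$ in place of $H_n$. By Nakayama's lemma, $\mathcal X$ is finitely generated over $\Lambda$. Let $j_v\colon\mathcal P_v\to\mathcal X$ be the dual of localization.

\begin{definition}
The \emph{signed Selmer module} $\mathcal Y^\pm$ is the quotient of
\[(\Aa\otimes_\Lambda\mathcal X)\oplus\bigoplus_{v\mid p}\big(\Aa\otimes_{\Aa^+}\Dd_v^\pm\big)\]
by the $\Aa$-submodule generated by the elements $(j_v(y),-\Col_v^\pm(y))$, for $v\mid p$ and $y\in\mathcal P_v$. It is finitely generated, and we put $\delta^\pm=\rank_\Aa\mathcal Y^\pm$.
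\end{definition}

\begin{theorem}\label{control}
For every $n\ge1$ of sign $\pm$, we have $\Lambda_n\otimes_\Aa\mathcal Y^\pm\simeq\Lambda_n\otimes_\Lambda\Sel(E/M_n)^\vee$.
\end{theorem}

\begin{proof}
At a place not above $p$, the local $\HH^1$ of $E[p^\infty]$ is finite. So $\Sel(E/M_n)$ has finite index in the kernel of
\[\HH^1(F_S/M_n,E[p^\infty])\oplus\bigoplus_{v\mid p}\widehat E(L_{n,v})\otimes\QQ_p/\ZZ_p\longrightarrow\bigoplus_{v\mid p}\HH^1(L_{n,v},E[p^\infty]),\]
the difference of the localization and Kummer maps. By \eqref{res}, the dual of this kernel is the cokernel of
\[\bigoplus_v(\mathcal P_v)_{H_n}\longrightarrow\mathcal X_{H_n}\oplus\bigoplus_v\Hom(\widehat E(L_{n,v}),\ZZ_p).\]
Apply $\Lambda_n\otimes_\Lambda-$. The last summands become the $U_{n,v}^\vee$, and $y$ is sent to $(j_v(y),-\zz_y|_{U_{n,v}})$. By proposition \ref{sp} and theorem \ref{col}, the cokernel is $\Lambda_n\otimes_\Aa\mathcal Y^\pm$.
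\end{proof}

\begin{theorem}\label{main}
Under the assumptions of notation \ref{glob}, there is a constant $C$ such that for every $n\ge1$ of sign $\pm$,
\[\delta^\pm p^{n-1}\le c_{n+h}\le\delta^\pm p^{n-1}+C .\]
\end{theorem}

\begin{proof}
Put $N=n+h$. The group $\Gal(F_N(\mu_{p^N})/F)=\ZZ/p^N\rtimes(\ZZ/p^N)^\times$ has exactly one irreducible representation $\rho_N$ killed by $\Phi_{p^n}(\tau)$. It is the difference of the permutation representations attached to $F_N$ and $F_{N-1}$. So $c_N$ is its multiplicity in $\QQ_p\otimes\Sel(E/F_N(\mu_{p^N}))^\vee$.

The restriction of $\rho_N$ to $(\ZZ/p^N)^\times$ is the regular representation. Hence its space of $H_n$-invariants has dimension $d_n$, and
\[\dim\big(\Lambda_n\otimes_\Lambda\Sel(E/M_n)^\vee\big)=c_Nd_n .\]
Apply theorem \ref{control} and proposition \ref{rank}, and divide by $d_n$.
\end{proof}

\begin{corollary}\label{crit}
The following are equivalent.
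\begin{enumerate}
\item[(1)] The modules $\mathcal Y^+$ and $\mathcal Y^-$ are torsion over $\Aa$.
\item[(2)] The sequence $(c_n)$ is bounded.
\item[(3)] We have $c_{n+h}<p^{n-1}$ for one even and one odd $n\ge1$.
\end{enumerate}
They hold if $\Sel(E/F_{h+2})$ is finite, and they imply $\rank E(F_n)=O(n)$.
\end{corollary}

\begin{proof}
The equivalences follow from theorem \ref{main}, as the $\delta^\pm$ are integers. If $\Sel(E/F_{h+2})$ is finite, then $c_{h+1}=c_{h+2}=0$. The rank is at most the Selmer corank.
\end{proof}

\section{The even layers}

In this section $F=\QQ$ and $v_p(m)$ is prime to $p$, so that $h=0$.

\begin{theorem}\label{even}
Assume that $\Sel(E/\QQ(\mu_p))=0$, and that for each finite place $w\nmid p$ of $\QQ(\mu_p)$:
\begin{enumerate}
\item[(a)] if $w(m)=0$, the Tamagawa number of $E$ at $w$ is prime to $p$;
\item[(b)] if $w(m)\neq0$, then $E(\QQ(\mu_p)_w)[p]=0$.
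\end{enumerate}
Then $c_n=0$ for every even $n$. If moreover $c_1=0$, then $\rank E(F_n)=O(n)$.
\end{theorem}

We first prove a local statement. Let $\mathcal M=\ell(\mathfrak m_L)$, so that $\widehat E(L)\otimes\QQ_p/\ZZ_p=L/\mathcal M$.

\begin{lemma}\label{local}
Let $n$ be even, and let $N\subset U_n$ be a nonzero $\QQ_p$-subspace stable under $\Gal(L/\QQ_p)$. Then $N$ meets $\ell(x_0)+p\mathcal M$ for some $x_0\in\widehat E(\QQ_p(\mu_p))$ that is not divisible by $p$ in this group.
\end{lemma}

\begin{proof}
Choose $\eta\in\mu_{p-1}$ and $\varpi_0\in\QQ_p(\mu_p)$ with $\varpi_0^{p-1}=\eta\pi\in-p(1+p\ZZ_p)$. Put $\varpi_{j+1}=\varpi_j/(\eta\pi_{j+1})$. By induction, $\varpi_j^{p-1}=\eta\pi_j$ and $\varpi_{j+1}^p=\varpi_j$. Let $q=p^2$. The series $\ell$ is an isometry of the ball $v_p>1/(q-1)$ onto itself. So the points $\varpi_0^i$ with $1\le i\le p-1$ form a $\ZZ_p$-basis of $\widehat E(\QQ_p(\mu_p))$, and $p\mathcal M$ contains every element with $v_p>q/(q-1)$.

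From $\ell(T^q)=pT-p\ell(T)$ we get $\ell(x^q)\equiv px\bmod p\mathcal M$ for $x\in\mathfrak m_L$. If $v_p(x)>1$, we also have $\ell(x)\equiv x\bmod p\mathcal M$. Put $A_n=(p-1)(q+q^2+\dots+q^{n/2})$. As $p\in\ZZ_p^\times\varpi_0^{p-1}$, induction on the even integer $n$ gives
\begin{equation}\label{pts}
\varpi_n^{A_n+i}\in\ZZ_p^\times\,\ell(\varpi_0^i)+p\mathcal M\qquad(1\le i\le p-1).
\end{equation}
Normalize the valuation by $v(\varpi_n)=1$. Then $v_p=q/(q-1)$ corresponds to $v=A_n+p^2/(p+1)$. So elements with $v\ge A_n+p$ lie in $p\mathcal M$.

Let $\zeta$ be a primitive $p^n$-th root of unity, and $b=(\zeta-1)/\varpi_n^p$. Since $(\zeta-1)^{d_n}\equiv-p\bmod p(\zeta_p-1)$, we have $b^{d_n}\equiv1\bmod(\zeta_p-1)$. Hence $(b^{p-1}-1)^{p^{n-1}}\equiv0\bmod(\zeta_p-1)$, and so
\begin{equation}\label{zeta}
\zeta-1\in\ZZ_p^\times\,\varpi_n^p\,(1+\varpi_n^p\Oo_L).
\end{equation}

As $N$ contains a copy of $\rho_n$, it contains a nonzero $x=\sum a_i\pi_n^i$, with $a_i\in\QQ_p$, $0<i<p^n$ and $p\nmid i$. It then contains
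\[(\tau-1)^lx=\sum a_i(\zeta_{p^n}^i-1)^l\pi_n^i\qquad(l\in\ZZ).\]
The nonzero terms of this sum have distinct valuations, all prime to $p$, and these increase by $p$ with $l$. Choose $l$ so that the smallest lies between $A_n$ and $A_n+p$. By \eqref{zeta}, $(\tau-1)^lx$ is congruent modulo $p\mathcal M$ to $\sum_{i=1}^{p-1}b_i\varpi_n^{A_n+i}$, with $b_i\in\ZZ_p$ not all divisible by $p$. We conclude by \eqref{pts}.
\end{proof}

\begin{proof}[Proof of theorem \ref{even}]
Let $\Sigma\subset\HH^1(F_S/\mathcal F,E[p^\infty])$ consist of the classes that are locally trivial away from $p$ and come from $\widehat E(\QQ_p(\mu_p))\otimes\QQ_p/\ZZ_p$ at $p$. By \eqref{res}, an element of $\Sigma^H$ descends to a class over $\QQ(\mu_p)$ satisfying the Selmer condition at $p$.

This class is also trivial at each $w\nmid p$. In case (b), the local $\HH^1$ vanishes by Tate duality. In case (a), $\mathcal F$ induces the unramified $\ZZ_p$-extension at $w$, and the order of the kernel of restriction is the $p$-part of the Tamagawa number (\cf \cite[\S3]{Gre99}). So $\Sigma^H=0$. As $H$ is a pro-$p$ group, $\Sigma=0$.

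Suppose that $c_n>0$ for an even $n$. Let $V\ne0$ be the $\rho_n$-isotypic part of $\HH^1_f(M_n,V_pE)$, and $N\subset U_n$ its image under the logarithm at $p$. The image of $V$ in $\HH^1(F_S/\mathcal F,E[p^\infty])$ is nonzero, and locally trivial away from $p$. If $N=0$, this image lies in $\Sigma$. Otherwise, take $x\in N\cap(\ell(x_0)+p\mathcal M)$ as in lemma \ref{local}, and an element of $V$ with logarithm $x/p$. Its image restricts at $p$ to $x_0\otimes\frac1p\ne0$, so it is a nonzero element of $\Sigma$. Both cases are impossible. The last assertion follows from corollary \ref{crit}.
\end{proof}

\section{An example}

This section illustrates the criterion and is not used elsewhere. Take $E=X_0(17)$, $p=3$ and $m=6$. Then $a_3=0$, the Tamagawa number at $17$ is $4$, and $\#E(\FF_4)=8$. The curve $E$ and its twist by $-3$ have rank $0$ and trivial $3$-part of the Tate--Shafarevich group (Cremona's tables and \cite{Mil11}). So theorem \ref{even} applies.

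It remains to consider $c_1$. The representation $\rho_1$ is induced from the cubic Kummer character $\chi$ of $\QQ(\sqrt{-3})$ attached to $6$, a ring class character of conductor $18$. We use two published results. By \cite[Theorem A]{Nek12}, for a curve without complex multiplication, $L(E,\chi,1)\ne0$ implies that the $\chi$-part of the Selmer group is finite. By \cite{Wal85}, this $L$-value is nonzero if the period $\sum_g\chi(g)f(x^g)$ is nonzero. Here $x^g$ runs over the nine CM points of conductor $18$, reduced modulo $17$. The function $f$ takes the values $3$ and $-1$ at the supersingular invariants $j=0$ and $j=8$.

Let $\Oo=\ZZ[\zeta_3]$, and let $\phi$ be the Frobenius of $E_0\colon y^2=x^3+1$ over $\FF_{17}$. The nine points are the quotients of $E_0$ by the cyclic subgroups that generate $E_0[18]$ over $\Oo$. They form a torsor under $(\Oo/18)^\times/(\ZZ/18)^\times\Oo^\times\simeq(\ZZ/3)^2$.

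The endomorphisms of $E_0$ are the $(\sqrt{-3})^{-1}(a+b\phi)$ with $a,b\in\Oo$ and $a\equiv b\bmod\sqrt{-3}$. Such an element has degree $(\mathrm Na+17\,\mathrm Nb)/3$. Listing those of degree $18$ shows that exactly three of the nine points have $j=0$. They are given by the kernels of
\[1+\phi,\qquad(\sqrt{-3})^{-1}(a+\phi),\qquad(\sqrt{-3})^{-1}(\bar a+\phi),\qquad\text{where }a=7+3\zeta_3,\ \mathrm Na=37 .\]
Identify $E_0[18]$ with $\Oo/18$ so that $\phi(x)=-\bar x$. These kernels are generated by units $x$ with $\bar x/x=1,\,a,\,\bar a$. So the three points form an orbit under the class of $a$. As $6$ is a cube modulo $37$, the character $\chi$ is trivial on that class, and the period is $12$.

Hence $c_1=0$, and the rank of $X_0(17)$ over $\QQ(6^{1/3^n})$ is $O(n)$, with no increase in the even layers. By corollary \ref{crit}, the bound $O(n)$ also holds for $m=6k^9$ and any integer $k\ge1$, since the first two layers are unchanged.

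\end{document}
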